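\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\M}{\textup{M}}
\newcommand{\Lp}{\textup{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Norm-variation of double averages by polarization]{Norm-variation of double ergodic averages for two commuting group actions by polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kova\v{c}'s $\Lp^p$ norm-variation estimate for double ergodic averages
associated with two commuting actions of $\mathbb{A}^\omega$, where $\mathbb{A}$ is a finite abelian group.
Polarization writes the correlation of two averages as a difference of two monotone quantities,
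and the case $p=2$ follows at once.
Interpolation with a trivial bound then covers all $2\leq p<\infty$, with the constant $3\cdot 2^{p-2}$.
The argument stays on the original probability space and needs no transference, ergodic theorem, or Haar expansion.
\end{abstract}

\maketitle

\section{Introduction}

Consider commuting measure preserving transformations $T_1,\ldots,T_r$ of a probability space $(X,\mathcal{F},\mu)$
and bounded measurable functions $f_1,\ldots,f_r$. The averages
\begin{equation}\label{eqzaverages}
\frac{1}{n}\sum_{k=0}^{n-1}(f_1\circ T_1^k)\cdots(f_r\circ T_r^k)
\end{equation}
converge in $\Lp^2$. This is the mean ergodic theorem when $r=1$, a theorem of Conze and Lesigne \cite{CL} when $r=2$,
and a theorem of Tao \cite{Tao} in general.

A norm-variation estimate makes such convergence quantitative by bounding the sum of powers of the increments along every subsequence.
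Jones, Ostrovskii, and Rosenblatt \cite{JOR} found one for $r=1$, and Avigad and Rute \cite{AR} raised the problem for $r\geq 2$.
Kova\v{c} \cite{K16} solved it for $r=2$ in a model where $\mathbb{Z}$ is replaced by a union of finite groups.
The averages \eqref{eqzaverages} themselves were later treated by Durcik, Kova\v{c}, \v{S}kreb, and Thiele \cite{DKST} for $r=2$,
by Durcik, Slav\'{i}kov\'{a}, and Thiele \cite{DST} for $r=3$,
and by van Doorn, Durcik, Roos, Slav\'{i}kov\'{a}, and Thiele \cite{DDRST} for every $r$.
Those papers rest on estimates for multilinear singular integrals on Euclidean spaces.
Our purpose is to show that the theorem of \cite{K16} needs only a few lines of Hilbert space geometry and one interpolation.

We recall its setting. Given a finite abelian group $\mathbb{A}$, let $\mathbb{A}^\omega$ be the group of finitely supported
sequences $(a_i)_{i=0}^{\infty}$ in $\mathbb{A}$, and let $\Phi_n$ consist of the sequences supported in $\{0,\ldots,n-1\}$.
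Then $\Phi_0\subseteq\Phi_1\subseteq\cdots$ are finite subgroups.
Let $S=(S^a)_{a\in\mathbb{A}^\omega}$ and $T=(T^a)_{a\in\mathbb{A}^\omega}$ be measure preserving actions of $\mathbb{A}^\omega$
on $(X,\mathcal{F},\mu)$ with $S^aT^b=T^bS^a$ for all $a,b$.
For measurable $f,g\colon X\to\mathbb{C}$ and $n\geq 0$ put
$$ \M_n(f,g) := \frac{1}{|\Phi_n|}\sum_{a\in\Phi_n}(f\circ S^a)(g\circ T^a). $$
We write $\|\cdot\|_p$ for the norm of $\Lp^p(X,\mathcal{F},\mu)$.

\begin{theorem}\label{thmmain}
Let $2\leq p<\infty$ and $f,g\in\Lp^{2p}$. For all integers $m\geq 1$ and $0\leq n_0<n_1<\cdots<n_m$ we have
$$ \sum_{j=1}^{m}\big\|\M_{n_{j-1}}(f,g)-\M_{n_j}(f,g)\big\|_p^p \,\leq\, 3\cdot 2^{p-2}\,\|f\|_{2p}^{p}\,\|g\|_{2p}^{p}. $$
\end{theorem}

This is \cite[Theorem 1]{K16}, with an explicit constant and without the assumption made there that $(X,\mathcal{F})$ is standard Borel.
It shows that for $\|f\|_{2p}=\|g\|_{2p}=1$ the averages make at most $3\cdot 2^{p-2}\varepsilon^{-p}$ successive jumps
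of size at least $\varepsilon$ in $\Lp^p$. In particular they converge in that space.

The proof in \cite{K16}, the only earlier one known to us, transfers the problem to a Cantor group model of $[0,\infty)^2$,
using the ergodic decomposition and Lindenstrauss's pointwise ergodic theorem.
For each integer $p$ it then derives a $2p$-linear form, expands it in Haar functions,
and bounds it by the Cauchy--Schwarz inequality and summation by parts. Finally, it interpolates between consecutive integers.
Of these steps we retain only an interpolation.
In Section \ref{secL2} we polarize the inner product of two averages, directly on $X$,
and obtain the case $p=2$ from the fact that orthogonal projections do not increase norms.
Section \ref{secinterp} shows that this case already contains all the others.

Several ideas are borrowed. Controlling increments by a telescoping quartic energy is the method of \cite{K11}, \cite{K12}, and \cite{K16}.
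Our quantity $Q_{n,n}$ plays the role of the forms $\Xi$ in \cite{K16},
and Lemma \ref{lemmain}(c) below is the counterpart of \cite[Lemma 4(b)]{K16} for $p=2$.
The two summands of $Q_{n,k}$ are finite versions of the fourth powers of Host's box seminorms \cite{Host},
and \eqref{eqcorrelation} is an exact form of the van der Corput step that leads to those seminorms.
For bounded functions, the passage from $\Lp^2$ to $\Lp^p$ through the trivial $\Lp^\infty$ bound appears in \cite[\S 1]{DKST}.
The contribution of this note is the polarization argument, which gives an inequality for a single jump on the original space
and makes the remaining machinery unnecessary.

\section{An estimate in $\Lp^2$}
\label{secL2}

In this section $\|f\|_4=\|g\|_4=1$ and $\M_n:=\M_n(f,g)$. We prove the following bound for one jump.

\begin{proposition}\label{propjump}
There are numbers $\mathcal{E}_0,\mathcal{E}_1,\ldots\in[0,3]$ such that
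$$ \|\M_n-\M_k\|_2^2 \leq \mathcal{E}_n-\mathcal{E}_k \quad\text{whenever } 0\leq n\leq k. $$
\end{proposition}

Write $\langle u,v\rangle=\int_X u\overline{v}\,d\mu$, and let $\E_{a\in\Phi_n}$ denote the average over $\Phi_n$.
The formula $U^a:=S^aT^{-a}$ defines a third action, which commutes with $S$ and $T$.
For $V\in\{S,T,U\}$ we abbreviate $u\circ V^a$ to $V^au$ and set
$$ P_n^V := \E_{a\in\Phi_n}V^a. $$
The operators $V^a$ are unitary on $\Lp^2$ and the $\Phi_n$ are nested groups.
Hence $P_n^V$ is self-adjoint and $P_k^VP_n^V=P_k^V$ for $n\leq k$.
Thus each $P_n^V$ is an orthogonal projection, and
\begin{equation}\label{eqprojection}
\|P_k^Vu\|_2 \leq \|P_n^Vu\|_2 \leq \|u\|_2 \quad\text{for } n\leq k.
\end{equation}

For $c\in\mathbb{A}^\omega$ the functions
$$ F_c := f\cdot\overline{S^cf}, \qquad G_c := \overline{g}\cdot T^cg $$
have $\Lp^2$ norms at most $1$, by H\"{o}lder's inequality. Define
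$$ W_{n,k} := \E_{c\in\Phi_k}\big\|P_n^U(F_c+G_c)\big\|_2^2, \qquad
Q_{n,k} := \E_{c\in\Phi_k}\Big(\big\|P_n^UF_c\big\|_2^2+\big\|P_n^UG_c\big\|_2^2\Big), $$
so that $0\leq W_{n,k}\leq 4$ and $0\leq Q_{n,k}\leq 2$.

\begin{lemma}\label{lemmain}
If $0\leq n\leq k$, then
\begin{itemize}
\item[(a)] $2\re\langle\M_n,\M_k\rangle = W_{n,k}-Q_{n,k}$,
\item[(b)] $W_{n,k}\geq W_{k,k}$,
\item[(c)] $Q_{n,k}\leq Q_{n,n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $a\in\Phi_n$ we have $a+\Phi_k=\Phi_k$, so $\M_k=\E_{c\in\Phi_k}(S^{a+c}f)(T^{a+c}g)$. Therefore
\begin{equation}\label{eqcorrelation}
\langle\M_n,\M_k\rangle = \E_{c\in\Phi_k}\E_{a\in\Phi_n}\langle S^aF_c,T^aG_c\rangle
= \E_{c\in\Phi_k}\langle P_n^UF_c,G_c\rangle = \E_{c\in\Phi_k}\langle P_n^UF_c,P_n^UG_c\rangle.
\end{equation}
Now apply $2\re\langle u,v\rangle=\|u+v\|_2^2-\|u\|_2^2-\|v\|_2^2$.

(b) This is \eqref{eqprojection} with $V=U$ and $u=F_c+G_c$, averaged over $c\in\Phi_k$.

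(c) Put $H_a:=\overline{f}\cdot U^af\in\Lp^2$. Since $S$ and $U$ commute,
$$ \langle U^aF_c,F_c\rangle = \int_X \overline{f}\cdot U^af\cdot S^cf\cdot\overline{S^cU^af}\,d\mu = \langle H_a,S^cH_a\rangle. $$
Averaging over $a\in\Phi_n$ and $c\in\Phi_k$ gives
$$ \E_{c\in\Phi_k}\big\|P_n^UF_c\big\|_2^2 = \E_{a\in\Phi_n}\big\|P_k^SH_a\big\|_2^2. $$
For fixed $n$ the right hand side is nonincreasing in $k$, by \eqref{eqprojection} with $V=S$.
Replacing $(f,S)$ with $(\overline{g},T)$ turns $F_c$ into $G_c$, so the other summand of $Q_{n,k}$ is nonincreasing in $k$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propjump}]
Take $\mathcal{E}_n:=\frac{1}{2}(W_{n,n}+Q_{n,n})\in[0,3]$.
Expand the square, apply (a) to all three terms, and then use (b) and (c):
\begin{align*}
\|\M_n-\M_k\|_2^2
&= \tfrac{1}{2}(W_{n,n}-Q_{n,n})+\tfrac{1}{2}(W_{k,k}-Q_{k,k})-W_{n,k}+Q_{n,k} \\
&\leq \tfrac{1}{2}(W_{n,n}-Q_{n,n})+\tfrac{1}{2}(W_{k,k}-Q_{k,k})-W_{k,k}+Q_{n,n} \\
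&= \mathcal{E}_n-\mathcal{E}_k. \qedhere
\end{align*}
\end{proof}

Summing over consecutive indices we get
$$ \sum_{j=1}^{m}\|\M_{n_{j-1}}-\M_{n_j}\|_2^2 \leq \mathcal{E}_{n_0}-\mathcal{E}_{n_m} \leq 3. $$
By homogeneity in $f$ and $g$, this is Theorem \ref{thmmain} for $p=2$.

\section{The interpolation argument}
\label{secinterp}

Fix $2<p<\infty$ and $n_0<\cdots<n_m$. Equip $Y:=\{1,\ldots,m\}\times X$ with the product $\nu$ of the counting measure and $\mu$,
and define a bilinear operator by
$$ D(f,g)(j,x) := \M_{n_{j-1}}(f,g)(x)-\M_{n_j}(f,g)(x). $$
The previous section and the triangle inequality give, respectively,
\begin{equation}\label{eqendpoints}
\|D(f,g)\|_{\Lp^2(\nu)}\leq\sqrt{3}\,\|f\|_4\|g\|_4, \qquad
\|D(f,g)\|_{\Lp^\infty(\nu)}\leq 2\,\|f\|_\infty\|g\|_\infty.
\end{equation}
Theorem \ref{thmmain} is the estimate
\begin{equation}\label{eqinterpolated}
\|D(f,g)\|_{\Lp^p(\nu)}\leq 3^{1/p}\,2^{1-2/p}\,\|f\|_{2p}\|g\|_{2p},
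\end{equation}
which is exactly what the bilinear Riesz--Thorin theorem yields from \eqref{eqendpoints}.

For completeness we include Thorin's argument. It relies on the three lines lemma \cite[Lemma 1.1.2]{BL}:
if an entire function $\Psi$ is bounded on the strip $0\leq\re z\leq 1$, with $|\Psi|\leq K_0$ on $\re z=0$ and $|\Psi|\leq K_1$ on $\re z=1$,
then $|\Psi(\theta)|\leq K_0^{1-\theta}K_1^{\theta}$ for $0<\theta<1$.

Let $q=p/(p-1)$, and take simple functions $f,g$ on $X$ and $h$ on $Y$ with $\|f\|_{2p}=\|g\|_{2p}=\|h\|_{\Lp^q(\nu)}=1$. Set
$$ f_z:=|f|^{pz/2}\sgn f, \qquad g_z:=|g|^{pz/2}\sgn g, \qquad h_z:=|h|^{q(1-z/2)}\sgn h, $$
where $\sgn w=w/|w|$ and each expression is $0$ wherever the original function vanishes.
The function $\Psi(z):=\int_Y D(f_z,g_z)\,h_z\,d\nu$ is a finite linear combination of exponentials $e^{\lambda z}$ with $\lambda\in\mathbb{R}$,
so it is entire and bounded on the strip.
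If $\re z=0$, then $\|f_z\|_\infty=\|g_z\|_\infty=\|h_z\|_{\Lp^1(\nu)}=1$, and \eqref{eqendpoints} gives $|\Psi(z)|\leq 2$.
If $\re z=1$, then $\|f_z\|_4=\|g_z\|_4=\|h_z\|_{\Lp^2(\nu)}=1$, and \eqref{eqendpoints} gives $|\Psi(z)|\leq\sqrt{3}$. Consequently
$$ \Big|\int_Y D(f,g)\,h\,d\nu\Big| = |\Psi(2/p)| \leq 3^{1/p}\,2^{1-2/p}. $$
Duality and homogeneity give \eqref{eqinterpolated} for simple $f$ and $g$.
The general case follows by density, since H\"{o}lder's inequality shows that
$D\colon\Lp^{2p}\times\Lp^{2p}\to\Lp^p(\nu)$ is continuous for fixed $m$.
This completes the proof of Theorem \ref{thmmain}.

\section{Closing remarks}
\label{secclosing}

The product structure of $\mathbb{A}^\omega$ was never used.
The same proof, with the same constant, applies to any increasing sequence of finite subgroups $\Phi_n$ of any abelian group,
such as the subgroups generated by $1/n!$ in $\mathbb{Q}/\mathbb{Z}$. The measure $\mu$ may also be $\sigma$-finite.

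On the other hand, it matters that the sets $\Phi_n$ are subgroups. This is what makes \eqref{eqprojection} and \eqref{eqcorrelation} exact,
and both fail for intervals in $\mathbb{Z}$.
We therefore make no claim to simplify the results of \cite{DKST}, \cite{DST}, or \cite{DDRST} on the averages \eqref{eqzaverages}.

\end{document}
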